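\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hh}{\mathsf h}
\newcommand{\xx}{\mathsf x}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Commuting difference operators of rank two\\ and the van Diejen operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two relations between elements $H,X$ of an associative algebra force, for every $g$, a combination of $H^2$, $H$ and $X$ to commute with a polynomial of weight $2g+1$. This gives commuting difference operators of rank two and arbitrary genus with elliptic coefficients, built from the eight-parameter van Diejen operator. It also gives a family with elementary coefficients which unifies and extends the three series of Mauleshova and Mironov. The corresponding differential operators are limits of this family, which answers a question of these authors.
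\end{abstract}

\section{Introduction and main results}

The higher rank solutions of the Kadomtsev--Petviashvili equation and of the two-dimensional Toda lattice, introduced by I.M.~Krichever and S.P.~Novikov \cite{KN1,KN2}, are built from commuting operators of rank $l>1$. Such operators are described by spectral data, but this description does not yield their coefficients. This paper gives an algebraic mechanism which produces explicit operators of rank two in every genus.

A difference operator is a finite sum $\sum u_j(n)T^j$, where $T\psi(n)=\psi(n+1)$. Its order is the difference between the highest and the lowest power of $T$. The joint eigenvalues $(z,w)$ of a commuting pair lie on an algebraic curve, the {\it spectral curve}. The {\it rank} is the dimension of the joint eigenspace at a general point of this curve. We are concerned with pairs
\begin{equation}\label{curve}
L_4=\sum_{|j|\le2}u_j(n)T^j,\qquad L_{4g+2}=\sum_{|j|\le 2g+1}v_j(n)T^j,\qquad L_{4g+2}^2=F(L_4),\quad \deg F=2g+1 .
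\end{equation}
The curve $w^2=F(z)$ has a single point at infinity, as for the one-point operators of \cite{KN2}.

We first recall the differential case. Operators of rank two and genus one were found by J.~Dixmier \cite{D} and, in general form, in \cite{KN1}. A.E.~Mironov \cite{Mir,Mir2} and V.N.~Davletshina \cite{Dav} proved that each of the operators
\begin{equation}\label{smooth}
\begin{gathered}
(\partial_x^2+r_3x^3+r_2x^2+r_1x+r_0)^2+g(g+1)r_3x,\\
(\partial_x^2+r_1e^x+r_0)^2+g(g+1)r_1e^x,\qquad
(\partial_x^2+r_1\cos x+r_0)^2-g(g+1)r_1\cos x
\end{gathered}
\end{equation}
commutes with an operator of order $4g+2$. Further series are given in \cite{Mir2,Og}.

Difference operators of rank one were described by I.M.~Krichever \cite{K} and D.~Mumford \cite{Mum}, and those of rank two and genus one in \cite{KN2}. For arbitrary genus, G.S.~Mauleshova and A.E.~Mironov \cite{MM1} found three series of rank two pairs with $L_4=(T+V_nT^{-1})^2+W_n$. In these series $V_n$ is a cubic polynomial, $r_1a^n+r_0$, or $r_1\cos n+r_0$, and each is treated by a separate ansatz. They asked why these operators resemble (\ref{smooth}), and reported that they had not found a discretization connecting the two. Later they discretized differential operators of rank two for $g=1$ \cite{MM3}.

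Our starting point is a theorem in which no shift or derivative appears. Let $\sigma(u)$ be the Weierstrass function of a lattice $\Lambda$, or $\kappa^{-1}\sinh\kappa u$ with $\Lambda=\pi i\kappa^{-1}\ZZ$, or $u$ with $\Lambda=0$. Let $\zeta=\sigma'/\sigma$. Throughout, $g\geq1$ is an integer and $\eta$ satisfies $k\eta\notin\Lambda$ for all $k\ge1$. For a constant $C\ne0$ put
$$
\xi(u)=C\bigl(\zeta(u)-\zeta(u+\eta)\bigr),\qquad \xi_k=\xi(k\eta),\qquad
f(u)=\prod_{j=0}^{2g}\frac{\sigma(u+(2j-g)\eta)}{\sigma(u+j\eta)},
$$
$$
\mu_0=\xi_1\xi_3-\xi_2\xi_3-\xi_2^2,\qquad \mu_1=\xi_1\xi_4-\xi_3(\xi_1+\xi_4)+\xi_2^2-\xi_3^2 .
$$
On functions of $u$ the operator $T$ is the shift by $\eta$. We give the noncommuting letters $H$ and $X$ the weights $1$ and $2$. A polynomial in $H,X$ is called {\it symmetric} if it does not change when all words are reversed.

\begin{theorem}\label{t1}
Let elements $H,X$ of an associative $\CC$-algebra with unit satisfy
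\begin{align}
X^2&=\xi_2(H^2X+XH^2)+(\xi_2-\xi_1)HXH+\mu_0H^4+S_3,\label{r4}\\
XHX&=\xi_3(H^3X+XH^3)+(\xi_3-\xi_2)(H^2XH+HXH^2)+\mu_1H^5+S_4,\label{r5}
\end{align}
where $S_k$ is any symmetric polynomial of weight at most $k$. Then for all $g\ge1$ and $\lambda\in\CC$ the element
$$
L=X-\xi_gH^2+\lambda H
$$
commutes with a symmetric polynomial $M(H,X)$ of weight $2g+1$. The substitution $H\to T$, $X\to\xi(u)T^2$ takes the highest weight part of $M$ to $f(u)T^{2g+1}$.
\end{theorem}

The polynomial $M$ is found from a finite linear system. For $H=\partial_t$, $X=\wp(t)$, $\lambda=0$ the element $L$ is proportional to the Lam\'e operator $\partial_t^2-g(g+1)\wp(t)$.

The relations are shorter when $\sigma$ is elementary. Let $q=e^{2\kappa}$, where either $\kappa=0$ or $q$ is not a root of unity. Put $\beta=q+q^{-1}$ and $[k]=\sinh k\kappa/\sinh\kappa$, with $[k]=k$ at $\kappa=0$.

\begin{corollary}\label{c1}
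Suppose that
\begin{equation}\label{qrel}
H^2X-\beta HXH+XH^2=cX^2+S_3,\qquad X^2H-\beta XHX+HX^2=S_4,
\end{equation}
with $c\ne0$ and $S_3,S_4$ as above. Then $H^2+\lambda H-c\,\dfrac{[g][g+1]}{[2][3]}\,X$ commutes with a symmetric polynomial of weight $2g+1$ in which $H^{2g+1}$ has coefficient $1$.
\end{corollary}

Relations of the form (\ref{qrel}) occur in the Heun--Askey--Wilson algebra \cite{BTVZ}. In the elliptic case the homogeneous parts of (\ref{r4}), (\ref{r5}) go back to D.R.~Stephenson \cite{St}, and their deformations are the noncommutative del Pezzo surfaces of P.~Etingof and V.~Ginzburg \cite{EG}.

We now define the operators with elliptic coefficients. Let $\Lambda$ be a lattice, let $C=1$, and let $\omega_0=0,\omega_1,\omega_2,\omega_3$ be the half-periods, with $\omega_1+\omega_2+\omega_3=0$. Choose $a_1,\dots,a_8$ such that $2a_i$ and $a_i-a_j$, $i\ne j$, do not lie in $\Lambda+\eta\ZZ$. Put
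$$
a(u)=\frac{\prod_{i=1}^8\sigma(u+a_i)}{\sigma(2u)\sigma(2u+\eta)},\qquad
y_2(u)=a(u)a(u+\eta)\xi(u+a_8),
$$
$$
\nu(\omega)=\exp\Bigl(\bigl(\zeta(u+\omega)-\zeta(u)\bigr)\bigl(\tfrac12\textstyle\sum a_i-\eta\bigr)\Bigr),\qquad\omega\in\Lambda .
$$
Thus $\nu$ is a character of $\Lambda$, independent of $u$, and $a(u+\omega)=\nu(\omega)^2a(u)$. Let
$$
b_j=\nu(2\omega_j)^{-1}\Res_{u=\omega_j-\eta/2}a(u),\qquad
b_j'=\nu(2\omega_j)^{-2}\Res_{u=\omega_j-\eta}y_2(u).
$$
With the abbreviation $\Phi(p,p')=\zeta(u-p)-\zeta(u-p')$ we define three elliptic functions
\begin{align*}
b(u)&=\sum_{j=0}^3b_j\,\Phi(\omega_j+\tfrac\eta2,\omega_j-\tfrac\eta2),\\
e(u)&=\sum_{j=0}^3b_j\Bigl(\xi(a_8+\omega_j-\tfrac\eta2)\,\Phi(\omega_j+\tfrac\eta2,-a_8)
-\xi(a_8+\omega_j-\tfrac{3\eta}2)\,\Phi(\omega_j-\tfrac{3\eta}2,-a_8)\Bigr),\\
y_0(u)&=\sum_{j=0}^3\Bigl(b_j\,e(\omega_j-\tfrac\eta2)\,\Phi(\omega_j+\tfrac\eta2,\omega_j-\tfrac\eta2)
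+b_j'\,\Phi(\omega_j+\eta,\omega_j-\eta)\Bigr).
\end{align*}
Finally, let $y_1(u)=a(u)e(u)$ and
\begin{equation}\label{HX}
\begin{aligned}
H&=a(u)T+b(u)+a(-u)T^{-1},\\
X&=y_2(u)T^2+y_1(u)T+y_0(u)+y_1(-u)T^{-1}+y_2(-u)T^{-2}.
\end{aligned}
\end{equation}
Here $H$ is the operator of J.F.~van Diejen \cite{vD} in one variable (see also \cite{RR}). To obtain operators on $\ZZ$ we put $u=u_0+n\eta$ with $u_0$ in general position.

\begin{theorem}\label{t2}
Let $H,X$ be given by (\ref{HX}). For all $g\ge1$ and $\lambda\in\CC$ the operator
$$
L_4=X-\bigl(\zeta(g\eta)-\zeta((g+1)\eta)\bigr)H^2+\lambda H
$$
belongs to a commuting pair (\ref{curve}) of rank two. After conjugation by a function of $n$, both operators can be taken monic, with coefficients elliptic in $u$.

If $c$ is none of the numbers $\xi_1,\xi_2,\dots$, then every polynomial in $H,X$ commuting with $X-cH^2+\lambda H$ is a polynomial in this operator.
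\end{theorem}

These pairs depend on $\Lambda,\eta,a_1,\dots,a_8,\lambda$. We know of no earlier explicit difference operators of rank two and genus $g>1$ with elliptic coefficients.

For the operators with elementary coefficients, let $X_n$ be a nonconstant solution of
\begin{equation}\label{grid}
X_{n+1}+X_{n-1}=\beta X_n+\gamma,\qquad\gamma\in\CC .
\end{equation}
It is a combination of $q^n,1,q^{-n}$ or, at $q=1$, of $n^2,n,1$. If a coefficient below has a pole at an integer, or $V_n$ has a zero there, we shift $n$ by a general constant.

\begin{theorem}\label{t3}
Let $P$ be a polynomial of degree at most two and $R$ a cubic polynomial with leading coefficient $r_3\ne0$. Put $H=T+U_n+V_nT^{-1}$, where
$$
U_n=\frac{P(X_n)}{(X_n-X_{n-1})(X_n-X_{n+1})},\qquad
V_n=\frac{R(X_n+X_{n-1})+\dfrac{P(X_n)P(X_{n-1})}{(X_n-X_{n-1})^2}}{(X_n-X_{n-2})(X_{n+1}-X_{n-1})},
$$
and assume that $V_n\not\equiv0$. For all $g\geq1$ and $\lambda\in\CC$ the operator
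$$
L_4=H^2+\lambda H+[2][g][g+1]\,r_3X_n
$$
belongs to a commuting pair (\ref{curve}) of rank two.
\end{theorem}

The three series of \cite{MM1}, with $a$ not a root of unity in the second, are special cases with $P=0$, $\lambda=0$ (Examples 1--3). The case $V_n\equiv0$ gives operators of rank one. In particular we obtain the following statement, which was conjectured in \cite{MM2}, proved there for $\alpha_1=0$ and checked for $g\le5$.

\begin{corollary}\label{c2}
For $\alpha_2\neq0$ and all $g\ge1$ the operator
$(T+\alpha_2n^2+\alpha_1n+\alpha_0)^2-g(g+1)\alpha_2n(\alpha_2n+\alpha_1)$
commutes with an operator of order $2g+1$.
\end{corollary}

The parameter $\lambda$, which is absent in \cite{MM1}, allows us to pass to the operators (\ref{smooth}). Let $\mathcal X(x)$ be a nonconstant entire function with $\mathcal X'^2=\tau_2\mathcal X^2+\tau_1\mathcal X+\tau_0$, let $R$ be as above, and put
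$$
\mathcal L_4=\Bigl(\partial_x^2+\frac{R(\mathcal X)}{\mathcal X'^2}\Bigr)^2+g(g+1)r_3\mathcal X .
$$
The operators (\ref{smooth}) have this form, with $\mathcal X=x$, $e^x$, $\cos x$. Let $T_\varepsilon$ be the shift of $x$ by $\varepsilon$, let $\kappa=\varepsilon\sqrt{\tau_2}/2$, and put
$$
H_\varepsilon=\frac{T_\varepsilon-2+T_\varepsilon^{-1}}{\varepsilon^2}
+\frac{4\varepsilon^2R\bigl(\frac12(\mathcal X(x)+\mathcal X(x-\varepsilon))\bigr)}
{(\mathcal X(x)-\mathcal X(x-2\varepsilon))(\mathcal X(x+\varepsilon)-\mathcal X(x-\varepsilon))}\,T_\varepsilon^{-1}.
$$

\begin{theorem}\label{t4}
For all $\varepsilon$ outside a countable set the operator
$$
L_4^\varepsilon=H_\varepsilon^2+\tfrac12[2][g][g+1]\,r_3\mathcal X(x)
$$
belongs to a commuting pair (\ref{curve}) of rank two. The second operator can be chosen so that, as $\varepsilon\to0$, the pair tends to commuting differential operators $\mathcal L_4,\mathcal L_{4g+2}$ of orders $4$ and $4g+2$, and its spectral curve tends to theirs.
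\end{theorem}

Thus the two lists of examples in \cite{MM1} resemble each other because both realize the relations (\ref{qrel}), and Theorem~\ref{t4} joins them in every genus.

In Section 2 we study the homogeneous parts of (\ref{r4}), (\ref{r5}). Section 3 contains the proofs of Theorems 1--4, followed by examples. In the Appendix we prove that the curves in Theorems 2 and 3 are nonsingular for general parameters, so that their genus is exactly $g$ (Theorem~\ref{t5}).

\section{The algebra of symbols}

According to the choice of $\sigma$, let $\mathcal E$ be the ring of elliptic functions, of rational functions of $e^{2\kappa u}$ with equal finite limits as $e^{2\kappa u}\to0,\infty$, or of rational functions of the form ${\rm const}+O(u^{-2})$ at infinity. The residues of a function in $\mathcal E$, taken modulo $\Lambda$, have zero sum, and a function in $\mathcal E$ without poles is constant. A product $\prod_j\sigma(u+p_j)/\sigma(u+p_j')$ with $\sum p_j=\sum p'_j$ lies in $\mathcal E$. Comparing poles, residues and the values at $u=v$, we get
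\begin{equation}\label{diff}
\xi(u)-\xi(v)=-C\,\frac{\sigma(\eta)\sigma(u-v)\sigma(u+v+\eta)}{\sigma(u)\sigma(u+\eta)\sigma(v)\sigma(v+\eta)} .
\end{equation}
Hence $\xi(-u-\eta)=\xi(u)$, and the numbers $\xi_1,\xi_2,\dots$ are pairwise distinct.

Let $B_m$ be the space of operators $\phi(u)T^m$, where $\phi\in\mathcal E$ has at most simple poles at $0,-\eta,\dots,-(m-1)\eta$ modulo $\Lambda$ and no other poles. Then $B=\bigoplus_{m\ge0}B_m$ is a graded algebra without zero divisors. Put $\hh=T$, $\xx=\xi(u)T^2$. The space $B_m$ has the basis
\begin{equation}\label{basis}
\hh^m,\qquad \hh^i\xx\hh^j=\xi(u+i\eta)T^m,\quad i+j=m-2 .
\end{equation}
The pair $\hh,\xx$ satisfies (\ref{r4}), (\ref{r5}) with $S_3=S_4=0$, because in each relation the two sides have the same residues and the same value at $u=\eta$.

The map $\phi(u)T^m\mapsto\phi(-u-(m-1)\eta)T^m$ is an anti-involution of $B$ fixing $\hh$ and $\xx$. So it acts as reversal of words. We denote reversal by $*$, and the symmetric and skew-symmetric parts of a space by the superscripts $+$ and $-$. By (\ref{basis}),
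\begin{equation}\label{dims}
\dim B_m^+=\lfloor m/2\rfloor+1,\qquad \dim B_{m+2}^-=\lfloor (m+1)/2\rfloor .
\end{equation}

\begin{lemma}\label{l1}
Let $\ell=\xx-\xi_g\hh^2$. The elements of $B_m$ commuting with $\ell$ are the multiples of $\ell^{m/2}$ for even $m$, zero for odd $m<2g+1$, and the multiples of $f(u)T^{2g+1}\in B^+_{2g+1}$ for $m=2g+1$. The map $[\ell,\,\cdot\,]:B_m^+\to B_{m+2}^-$ is onto for $m\le2g$ and has a one-dimensional cokernel for $m=2g+1$.
\end{lemma}

\begin{proof}
By (\ref{diff}), $\ell$ is a nonzero multiple of $\rho(u)T^2$, where
$$
\rho(u)=\frac{\sigma(u-g\eta)\sigma(u+(g+1)\eta)}{\sigma(u)\sigma(u+\eta)} .
$$
The operator $\phi T^m$ commutes with $\ell$ if and only if $\phi(u+2\eta)\rho(u)=\phi(u)\rho(u+m\eta)$. The ratio of two solutions has the additional period $2\eta$, so it is constant. This settles even $m$. For $m=2g+1$ the function $f$ is a solution, since
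$$
\frac{f(u+2\eta)}{f(u)}=\frac{\sigma(u+(3g+2)\eta)\,\sigma(u)\,\sigma(u+\eta)}{\sigma(u-g\eta)\,\sigma(u+(2g+1)\eta)\,\sigma(u+(2g+2)\eta)}=\frac{\rho(u+(2g+1)\eta)}{\rho(u)} .
$$
Also $f(-u-2g\eta)=f(u)$, so $fT^{2g+1}\in B^+_{2g+1}$.

Suppose that a nonzero element of smaller odd degree commutes with $\ell$. Multiplying it by a power of $\ell$, we find that $fT^{2g+1}\in B_{2g-1}\ell$. Thus $f(u)=\phi(u)\rho(u+(2g-1)\eta)$, where $\phi$ has only simple poles. The right side is regular at $u=-(g-1)\eta$, because $\rho(g\eta)=0$. But $f$ has a pole there, because $2j-g\ne g-1$ for all $j$. This is a contradiction. The last assertion now follows from (\ref{dims}).
\end{proof}

Let $\mathcal B$ be the graded algebra with generators $H,X$ and relations (\ref{r4}), (\ref{r5}) in which $S_3=S_4=0$. Reversal is well defined on $\mathcal B$. The substitution $H\to\hh$, $X\to\xx$ gives a surjection $\pi:\mathcal B\to B$ commuting with $*$. In the elliptic case the next lemma is a form of a known description of $B$ (see \cite{St,EG}). We give a proof valid in all three cases.

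\begin{lemma}\label{l2}
There is a central element $\Omega\in\mathcal B_6^+$ such that $\ker\pi=\Omega\mathcal B$.
\end{lemma}

\begin{proof}
Call a word {\it short} if it contains $X$ at most once. Let $\mathcal S$ be the span of the short words, and write $\equiv$ for equality modulo $\mathcal S$. The space $\mathcal S$ is stable under $*$ and under multiplication by $H$ on either side. By (\ref{basis}), $\mathcal B=\mathcal S\oplus\ker\pi$. Put $Z_k=XH^kX$, so that $Z_0\equiv Z_1\equiv0$. Let $\Omega$ be the unique element of $\ker\pi$ with $\Omega\equiv Z_2$. By uniqueness, $\Omega^*=\Omega$.

Expand $X^2\cdot HX=X\cdot XHX$ by (\ref{r4}) on the left and by (\ref{r5}) on the right. We get
\begin{equation}\label{z3}
(\xi_3-\xi_2)(Z_3+\Omega H)\equiv(\xi_2-\xi_1)H\Omega .
\end{equation}
Subtracting the reversed congruence gives $(\xi_3-\xi_1)[H,\Omega]\equiv0$. Since $[H,\Omega]\in\ker\pi$, we have $[H,\Omega]=0$. By (\ref{z3}), $Z_3$ is congruent to a multiple of $H\Omega$.

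By (\ref{r4}), $X\Omega$ is congruent to a combination of the words $H^iZ_kH^j$ with $i+j+k=4$. Hence it is congruent to a combination of the symmetric elements $H^2\Omega$ and $Z_4$. So $[X,\Omega]=X\Omega-(X\Omega)^*\equiv0$, and again $[X,\Omega]=0$.

It remains to show that the short words span $\mathcal B/\Omega\mathcal B$. For this it suffices that $Z_k\equiv0$ in the quotient for all $k$. This holds for $k\le2$. Suppose that it holds for $Z_0,\dots,Z_{k+1}$, where $k\ge1$, and write
$$
Z_k=\sum_{i=0}^{k+2}c_iH^iXH^{k+2-i}+c'H^{k+4}.
$$
Applying $\pi$ and taking the residue at $u=0$, we find $c_0=\xi_{k+2}$. By symmetry $c_{k+2}=\xi_{k+2}$. Now the identity $X^2\cdot H^kX=X\cdot Z_k$ gives $\xi_2Z_{k+2}\equiv\xi_{k+2}Z_{k+2}$. Hence $Z_{k+2}\equiv0$.
\end{proof}

\begin{lemma}\label{l3}
Let $L_0=X-\xi_gH^2\in\mathcal B$. The map $[L_0,\,\cdot\,]:\mathcal B_m^+\to\mathcal B^-_{m+2}$ is onto for $0\le m\le2g$. For $m=2g+1$ its cokernel is one-dimensional, and its kernel contains an element $M_0$ with $\pi(M_0)=fT^{2g+1}$.
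\end{lemma}

\begin{proof}
We use induction on $m\le 2g+1$. Let $y\in\mathcal B^-_{m+2}$ and $p\in\mathcal B_m^+$ satisfy $\pi(y)=[\ell,\pi(p)]$. By Lemma~\ref{l2}, $y-[L_0,p]=\Omega y'$. Since $\Omega$ is central and symmetric, we may take $y'\in\mathcal B^-_{m-4}$. If $m<6$, this space is zero, and we put $p'=0$. Otherwise $y'=[L_0,p']$ with $p'\in\mathcal B^+_{m-6}$, by induction. In both cases
$$
y=[L_0,p+\Omega p'],\qquad \pi(p+\Omega p')=\pi(p).
$$
So $\pi$ identifies our cokernel with the cokernel in Lemma~\ref{l1}. Taking $y=0$ and $\pi(p)=fT^{2g+1}$, we obtain $M_0$.
\end{proof}

\section{Proof of Theorems 1--4}

We begin with Theorem~\ref{t1}. Let $\mathcal F$ be the free algebra on $H,X$. Let $\mathcal R_4,\mathcal R_5\in\mathcal F^+$ be the differences between the left and right sides of (\ref{r4}), (\ref{r5}). Let $J_1,\dots,J_r$ list the expressions
$$
w_1\mathcal R_iw_2-w_2^*\mathcal R_iw_1^*,\qquad i=4,5,
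$$
where $w_1,w_2$ are words and the total weight is at most $2g+3$. They are skew-symmetric and vanish on the given elements $H,X$. Consider the linear map
\begin{equation}\label{theta}
\Theta:\mathcal F^+_{\le2g+1}\oplus\CC^r\to\mathcal F^-_{\le2g+3},\qquad
\Theta(M,t_1,\dots,t_r)=[L,M]+\sum t_jJ_j .
\end{equation}
Every vector of $\ker\Theta$ gives a polynomial $M$ commuting with $L$ in the given algebra.

The map $\Theta$ is block triangular with respect to weight. Its $m$-th diagonal block, $0\le m\le2g+1$, acts on $\mathcal F_m^+$ and on those $t_j$ for which $J_j$ has total weight $m+2$, and takes values in $\mathcal F^-_{m+2}$. (There are no nonzero skew-symmetric elements of weight $0$ or $1$.) The parts of weight $m+2$ of these $J_j$ span the kernel of $\mathcal F^-_{m+2}\to\mathcal B^-_{m+2}$.

By Lemma~\ref{l3}, the blocks with $m\le2g$ are onto, and the last block annihilates a vector whose first component represents $M_0$. The image of this vector under $\Theta$ has weight at most $2g+2$. We cancel it by using the blocks $m=2g,2g-1,\dots,0$ in turn. This gives the polynomial $M$ of Theorem~\ref{t1}. \hfill$\square$

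\medskip
The proof shows also that {\it the cokernel of $\Theta$ always has dimension one}. So the rank of $\Theta$ does not depend on the parameters.

\begin{proof}[Proof of Corollary \ref{c1}]
Take $\eta=1$ and $\sigma(u)=\kappa^{-1}\sinh\kappa u$, or $\sigma(u)=u$ if $\kappa=0$. Choose $C$ so that $\xi_k=[2][3]/(c[k][k+1])$. Then
$$
\xi_2=\frac1c,\qquad \xi_2-\xi_1=-\frac\beta c,\qquad \xi_3=\frac1{c\beta},\qquad \xi_3-\xi_2=\frac{1-\beta}{c\beta}.
$$
Since $\xi(u)$ vanishes at infinity, the relations for $\hh,\xx$ show that $\mu_0=\mu_1=0$. The first relation in (\ref{qrel}) therefore has the form (\ref{r4}). Using it to eliminate $X^2H+HX^2$ from the second, we get (\ref{r5}). The coefficient of $H^{2g+1}$ in $M$ is the limit of $f$ at infinity, which is $1$.
\end{proof}

The next lemma gives the spectral curve and the rank.

\begin{lemma}\label{l4}
Let $L,M$ be commuting difference operators with meromorphic coefficients and highest powers $T^2$, $T^{2g+1}$. Suppose that the highest power of $T$ in every nonzero element of $\CC[L,M]$ is nonnegative and determines the leading coefficient up to a constant factor. Then
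\begin{equation}\label{quad}
M^2=G(L)M+E(L),\qquad \deg G\le g,\quad\deg E=2g+1 .
\end{equation}
Thus $(M-\frac12G(L))^2=F(L)$ with $F=E+\frac14G^2$. If the lowest power in $L$ is $T^{-2}$, then on a general orbit of $T$ the pair has rank two.
\end{lemma}

\begin{proof}
Let $N\in\CC[L,M]$ have the least odd highest power. Cancelling leading terms, we see that $\CC[L,M]=\CC[L]\oplus\CC[L]N$. The characteristic polynomial of multiplication by $M$ on this free module gives (\ref{quad}). The degrees of $G$ and $E$ follow because the highest power is odd in $G(L)M$ and even in $E(L)$.

Replace $M$ by $M-\frac12G(L)$. On a general orbit the solutions of $L\psi=z\psi$ are determined by four consecutive values. In these coordinates $M$ is a $4\times4$ matrix, polynomial in $z$, with square $F(z)$. Its trace is $(d_+-d_-)\sqrt{F(z)}$, where $d_\pm$ are the dimensions of its eigenspaces. As $F$ has odd degree, $d_+=d_-=2$.
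\end{proof}

\subsection{Theorem 2}

We place $H$ and $X$ in an algebra defined by conditions on residues and zeros. This way of defining algebras of elliptic difference operators is due to E.~Rains and S.~Ruijsenaars \cite{RR} and E.~Rains \cite{R}. The facts that we need are proved below.

Let $A$ be the set of operators $N=\sum c_k(u)T^k$ with meromorphic coefficients such that:
\begin{itemize}
\item[(a)] $c_{-k}(u)=c_k(-u)$ and $c_k(u+\omega)=\nu(\omega)^{2k}c_k(u)$ for $\omega\in\Lambda$;
\item[(b)] all poles of the $c_k$ are simple and lie in $\frac12(\Lambda+\eta\ZZ)$, and for all $k,l\in\ZZ$, $\omega\in\Lambda$ the function $\nu(\omega)^{-k}c_k+\nu(\omega)^{-l}c_l$ is regular at $u=\frac12(\omega-(k+l)\eta)$;
\item[(c)] $c_k(-a_i-j\eta)=0$ for $1\le i\le7$, $0\le j<k$.
\end{itemize}
Let $A_m$ consist of the elements of $A$ with $c_k=0$ for $|k|>m$.

\begin{lemma}\label{l5}
The set $A$ is an algebra, $H\in A_1$ and $X\in A_2$. The short words in $H,X$ of weight at most $m$ form a basis of $A_m$.
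\end{lemma}

\begin{proof}
Condition (a) is clearly preserved by products. Condition (c) says that $N$ preserves the space of functions on $-a_i+\eta\ZZ$ which vanish at $-a_i-j\eta$ for all $j\ge0$. So it is preserved as well.

For (b), fix $\omega$ and put $\nu=\nu(\omega)$, $u_j=\frac12(\omega+j\eta)$. Let $\mathcal O_\omega$ be the space of collections $\phi$ of holomorphic germs at the points $u_j$, $j\in\ZZ$, such that
$$
\phi(u_{-j}-t)=\nu^j\phi(u_j+t).
$$
By (a), the meromorphic germs $N\phi$ satisfy the same identity. In $(N\phi)(u_{-j}+t)$ we group the terms with indices $k\ne l$, $k+l=j$. They give
$$
c_k(u_{-j}+t)\psi(t)+\nu^{k-l}c_l(u_{-j}+t)\psi(-t),\qquad\psi(t)=\phi(u_{k-l}+t).
$$
The germs $\psi$ for different pairs are arbitrary and independent. A term with $2k=j$ is $c_k$ times an arbitrary even germ. Testing with $\psi=1$ and $\psi=t$, we see that $N\mathcal O_\omega\subset\mathcal O_\omega$ if and only if (b) holds at the points $u_j$. Hence $A$ is an algebra.

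The operators (\ref{HX}) satisfy (a), since $b$ and $y_0$ are even, and they satisfy (c). The poles of $\xi(u+a_8)$, and the pole of $e(u)$ at $-a_8$, are cancelled by zeros of $a(u)$ and $a(u+\eta)$. By (a), it suffices to check (b) for $\omega=2\omega_j$ and for one of the pairs $(k,l)$, $(-k,-l)$. The pair $(k,-k)$ needs no check, since $c_k(u)+c_k(\omega-u)$ is regular at $\omega/2$ when the pole of $c_k$ is simple.

The remaining pairs at which poles occur are $(1,0)$ for $H$, and $(1,0)$, $(2,0)$, $(1,2)$, $(1,-2)$ for $X$. The pairs with $l=0$ satisfy (b) by the definitions of $b$ and $y_0$. For the other two, with $\nu=\nu(2\omega_j)$, we have
\begin{align*}
\nu^{-2}\Res_{u=p}y_2(u)&=\nu^{-1}a(p)\,b_j\,\xi(a_8+\omega_j-\tfrac{3\eta}2)=-\nu^{-1}\Res_{u=p}y_1(u),& p&=\omega_j-\tfrac{3\eta}2,\\
\nu^{2}\Res_{u=p}y_2(-u)&=-\nu^{-1}a(p)\,b_j\,\xi(a_8+\omega_j-\tfrac{\eta}2)=-\nu^{-1}\Res_{u=p}y_1(u),& p&=\omega_j+\tfrac{\eta}2 .
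\end{align*}
So $H\in A_1$ and $X\in A_2$.

For $N\in A_m$ write
$$
c_m(u)=a(u)a(u+\eta)\cdots a(u+(m-1)\eta)\,\phi(u+a_8),
$$
and call $\phi(u)T^m$ the {\it symbol} of $N$. By (a), $\phi$ is elliptic. By (b), $c_m$ can have poles only where $2u+j\eta\in\Lambda$ with $0\le j\le2m-1$, and these are poles of the product of the $a$'s. By (c), $\phi$ therefore has at most simple poles at $0,-\eta,\dots,-(m-1)\eta$ and no others. So the symbol is a linear map $A_m\to B_m$ with kernel $A_{m-1}$, where $A_{-1}=0$. It is multiplicative, and it takes $H$ to $\hh$ and $X$ to $\xx$. The assertion about the basis follows from (\ref{basis}).
\end{proof}

Comparing symbols, we see that $H,X$ satisfy (\ref{r4}), (\ref{r5}), where $S_k$ is some combination of short words of weight at most $k$.

\begin{lemma}\label{l6}
These polynomials $S_3,S_4$ are symmetric.
\end{lemma}

\begin{proof}
For $K=\sum k_{ij}s^it^j$ write $K\circ X=\sum k_{ij}H^iXH^j$. The two relations read
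$$
Z_0=X^2=K_0\circ X+Q_0(H),\qquad Z_1=XHX=K_1\circ X+Q_1(H),
$$
where
$$
K_0=\xi_2(s^2+t^2)+(\xi_2-\xi_1)st+\alpha s+\alpha't+\alpha'' .
$$
We expand $[X,X^2]=0$ by means of $[X,H^iXH^j]=Z_iH^j-H^iZ_j$. The word $Z_2$ cancels. Since the short words are linearly independent, we obtain
\begin{equation}\label{assoc}
\bigl(\xi_2(t^2-s^2)+\alpha't-\alpha s\bigr)K_0+\bigl((\xi_2-\xi_1)(t-s)+\alpha-\alpha'\bigr)K_1+Q_0(t)-Q_0(s)=0 .
\end{equation}
At $t=s$ the coefficient of $s^3$ gives $(\alpha-\alpha')(\xi_1-5\xi_2+4\xi_3)=0$. The second factor equals
$$
\zeta(\eta)-6\zeta(2\eta)+9\zeta(3\eta)-4\zeta(4\eta).
$$
As a function of $\eta$ it has a pole at $\omega_1/2$, so its zeros are isolated. By Lemma~\ref{l5}, $\alpha$ and $\alpha'$ depend continuously on the admissible values of $\eta$. Hence $\alpha=\alpha'$ for all of them, and $K_0$ is symmetric in $s,t$. Dividing (\ref{assoc}) by $t-s$, we get
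$$
(\xi_1-\xi_2)K_1=\bigl(\xi_2(s+t)+\alpha\bigr)K_0+\frac{Q_0(t)-Q_0(s)}{t-s}.
$$
So $K_1$ is symmetric too.
\end{proof}

By Theorem~\ref{t1}, $L_4$ commutes with an operator $M\in A_{2g+1}$ with symbol $fT^{2g+1}$. By (a), $L_4$ and $M$ have orders $4$ and $4g+2$. The hypotheses of Lemma~\ref{l4} hold by (a) and because symbols of a given degree commuting with $\ell$ are proportional. So $L_4$ and $L_{4g+2}=M-\frac12G(L_4)$ form a pair (\ref{curve}) of rank two.

The operator $fT^{2g+1}\ell^{-g}=s(u)T$ has an elliptic coefficient and commutes with $\ell$. Its square is therefore proportional to $\ell$, and after rescaling $s$ we have $s(u)s(u+\eta)=\xi(u)-\xi_g$. On the lattice $u_0+\eta\ZZ$ the substitution
$$
T\to\bigl(a(u)s(u+a_8)\bigr)^{-1}T
$$
is conjugation by a function. It makes $L_4$ monic and the leading coefficient of $L_{4g+2}$ constant. By (a), it makes all coefficients elliptic.

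Finally, suppose that an element of $A$ commutes with $X-cH^2+\lambda H$ and is not a polynomial in it. Subtracting such a polynomial, we obtain a nonzero symbol of odd degree commuting with $(\xi(u)-c)T^2$. As above, there is then an elliptic function $s$ with
$$
s(u)s(u+\eta)=\xi(u)-c .
$$
The right side has the poles $0,-\eta$ and two zeros $v,-v-\eta$. Along each orbit $p+\eta\ZZ$ in $\CC/\Lambda$ the alternating sum of the orders of the left side is zero. So the two zeros differ by an odd multiple of $\eta$, that is, $v=k\eta+\omega_j$ modulo $\Lambda$ with $k\in\ZZ$. If $j\ne0$, the total order of $s$ is $1$ on the orbit of $\omega_j$, $-1$ on the orbit of $0$, and $0$ on all other orbits. Abel's theorem then gives $\omega_j\in\Lambda+\eta\ZZ$, which is impossible. Hence $c=\xi(k\eta)=\xi(-(k+1)\eta)$ with $k\ne0,-1$. So $c=\xi_g$ for some $g\ge1$. \hfill$\square$

\subsection{Theorem 3}

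Let $X$ be multiplication by $X_n$. By (\ref{grid}), the quantity
$$
\delta=X_n^2-\beta X_nX_{n+1}+X_{n+1}^2-\gamma(X_n+X_{n+1})
$$
does not depend on $n$, and
\begin{equation}\label{roots}
(t-X_{n-1})(t-X_{n+1})=t^2-(\beta X_n+\gamma)t+X_n^2-\gamma X_n-\delta .
\end{equation}
In particular $U_n=P(X_n)/D(X_n)$, where $D(X)=(2-\beta)X^2-2\gamma X-\delta$. Write $P(X)=p_2X^2+p_1X+p_0$. We claim that for this $U_n$ and an arbitrary $V_n$
\begin{align}
X^2H-\beta XHX+HX^2&=\gamma(XH+HX)+\delta H+P(X),\label{A}\\
H^2X-\beta HXH+XH^2&=\gamma H^2+p_2(XH+HX)+p_1H+\Delta_n,\label{B}
\end{align}
where
\begin{equation}\label{Delta}
\Delta_n=V_n(X_n-X_{n-2})-V_{n+1}(X_{n+2}-X_n)+\tfrac12D'(X_n)U_n^2-P'(X_n)U_n .
\end{equation}

If $V_n\not\equiv0$, there is an anti-involution $\dagger$ of the algebra of difference operators which fixes functions and interchanges $T$ and $V_nT^{-1}$. It fixes all symmetric polynomials in $H,X$. If $V_n\equiv0$, no negative powers of $T$ occur. In both cases it suffices to compare the coefficients of $T^k$ with $k\ge0$.

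For (\ref{A}) the comparison gives the definitions of $\delta$ and $U_n$. In $H^2X-\beta HXH+XH^2-\gamma H^2$ the coefficient of $T^2$ vanishes by (\ref{grid}). The coefficient of $T$ is
$$
U_n(X_n-X_{n-1})+U_{n+1}(X_{n+1}-X_{n+2})=\frac{P(X_{n+1})-P(X_n)}{X_{n+1}-X_n}=p_2(X_n+X_{n+1})+p_1 .
$$
The coefficient of $T^0$ is the sum of the first three terms of (\ref{Delta}). This proves (\ref{B}).

Now put $d_n=X_n-X_{n-1}$, $s_n=X_n+X_{n-1}$, $P_n=P(X_n)$, $P'_n=P'(X_n)$. Then $U_n=-P_n/(d_nd_{n+1})$ and $\frac12D'(X_n)=d_n-d_{n+1}$. Taylor's formula for $P$ at $X_n$ gives
\begin{align*}
(d_n+d_{n+1})\bigl(\tfrac12D'(X_n)U_n^2-P'_nU_n\bigr)
&=P_n^2\Bigl(\frac1{d_{n+1}^2}-\frac1{d_n^2}\Bigr)+P_nP_n'\Bigl(\frac1{d_{n+1}}+\frac1{d_n}\Bigr)\\
&=\frac{P_{n+1}P_n}{d_{n+1}^2}-\frac{P_nP_{n-1}}{d_n^2}.
\end{align*}
Since $d_n+d_{n+1}=X_{n+1}-X_{n-1}=s_{n+1}-s_n$, for the $V_n$ of Theorem~\ref{t3} we obtain
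\begin{equation}\label{dd}
\Delta_n=-\frac{R(s_{n+1})-R(s_n)}{s_{n+1}-s_n}.
\end{equation}
By (\ref{grid}) and (\ref{roots}),
$$
s_n+s_{n+1}=(2+\beta)X_n+\gamma,\qquad s_ns_{n+1}=(2+\beta)X_n^2-\delta .
$$
Hence $\Delta_n$ is a quadratic polynomial in $X_n$ with leading coefficient
$$
c=-r_3(2+\beta)(1+\beta)=-r_3[2]^2[3]\ne0 .
$$

By Corollary~\ref{c1}, $L_4$ commutes with an operator $M=T^{2g+1}+\dots$. All elements of $\CC[L_4,M]$ are fixed by $\dagger$, so their highest and lowest powers of $T$ are opposite. Their leading coefficients are $2$-periodic rational functions of $q^n$ or of $n$, hence constants. Lemma~\ref{l4} completes the proof. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{c2}]
Take $U_n=X_n=\alpha_2n^2+\alpha_1n+\alpha_0$ and $V_n=0$. Then $\beta=2$, $\gamma=2\alpha_2$, $D(X)=-4\alpha_2X-\delta$ and $P(X)=XD(X)$. By (\ref{Delta}), $\Delta_n=6\alpha_2X_n^2+\delta X_n$. Corollary~\ref{c1} with $c=6\alpha_2$ shows that $H^2-g(g+1)\alpha_2X$ commutes with an operator $T^{2g+1}+\dots$ without negative powers of $T$. Adding constants to the two operators gives the assertion.
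\end{proof}

\subsection{Theorem 4}

We say that difference operators $N_\varepsilon$, whose step tends to zero, {\it converge} in a disc to a differential operator $N$ if $N_\varepsilon\phi_\varepsilon\to N\phi$ whenever $\phi_\varepsilon\to\phi$. Here the functions are holomorphic on domains exhausting the disc, and converge uniformly on compact sets. Sums and products of convergent operators converge.

\begin{lemma}\label{l7}
Let pairs $H_\varepsilon,X_\varepsilon$ converge to a pair of differential operators. Suppose that all these pairs, including the limit, satisfy the hypotheses of Theorem~\ref{t1}, and that the coefficients of (\ref{r4}), (\ref{r5}) and of $L$ converge to those of the limit. Let $\mathcal L,\mathcal M$ be the operators constructed in Theorem~\ref{t1} for the limit. Then there are symmetric polynomials $M_\varepsilon$ of weight at most $2g+1$ which commute with $L_\varepsilon$ and whose coefficients tend to those of $\mathcal M$.

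If, in addition, $M_\varepsilon^2=G_\varepsilon(L_\varepsilon)M_\varepsilon+E_\varepsilon(L_\varepsilon)$ with polynomials of bounded degree, and the operators $\mathcal L^i,\mathcal L^i\mathcal M$ are linearly independent, then $G_\varepsilon$ and $E_\varepsilon$ converge to the polynomials of the same relation for $\mathcal L,\mathcal M$.
\end{lemma}

\begin{proof}
The maps (\ref{theta}) converge and have the same rank as their limit. So every vector in the kernel of the limit is a limit of kernel vectors. For the second assertion, $G_\varepsilon$ and $E_\varepsilon$ are determined by a convergent linear system whose limit has full column rank.
\end{proof}

We now prove Theorem~\ref{t4}. We exclude $\varepsilon=0$ and, if $\tau_2\ne0$, the countably many $\varepsilon$ for which $q$ is a root of unity. Since $\mathcal X''=\tau_2\mathcal X+\tau_1/2$, the sequence $X_n=\mathcal X(x+n\varepsilon)$ satisfies (\ref{grid}). The numbers $\beta-2,\gamma,\delta$ do not depend on $x$, are holomorphic in $\varepsilon$, and are $O(\varepsilon^2)$. The product
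$$
(X_n-X_{n-2})(X_{n+1}-X_{n-1})=-(2X_n-\beta X_{n-1}-\gamma)(2X_{n-1}-\beta X_n-\gamma)
$$
is a polynomial $R_0(s_n)$ of degree at most two, because $(2+\beta)X_nX_{n-1}=s_n^2-\gamma s_n-\delta$.

Therefore $2+\varepsilon^2H_\varepsilon$ is the operator $H$ of Theorem~\ref{t3} with $P=0$ and the cubic polynomial $R_0(s)+4\varepsilon^4R(s/2)$. Moreover, $\varepsilon^4L_4^\varepsilon-4$ is the corresponding operator $L_4$ with $\lambda=-4$. This proves the first assertion.

The part $R_0$ contributes $2X_n-X_{n-2}-X_{n+2}=(2+\beta)((2-\beta)X_n-\gamma)$ to $\Delta_n$. Substituting $H=2+\varepsilon^2H_\varepsilon$ in (\ref{A}) and (\ref{B}), we get
\begin{align*}
X^2H_\varepsilon-\beta XH_\varepsilon X+H_\varepsilon X^2&=\gamma(XH_\varepsilon+H_\varepsilon X)+\delta H_\varepsilon-\frac{2}{\varepsilon^{2}}D(X),\\
H_\varepsilon^2X-\beta H_\varepsilon XH_\varepsilon+XH_\varepsilon^2&=\gamma H_\varepsilon^2+\frac{2(\beta-2)}{\varepsilon^2}(XH_\varepsilon+H_\varepsilon X)+\frac{4\gamma}{\varepsilon^2}H_\varepsilon\\
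&\quad-\frac{\beta-2}{\varepsilon^4}\bigl((\beta-2)X+\gamma\bigr)+\widetilde\Delta(X).
\end{align*}
Here $\widetilde\Delta$ is the quadratic polynomial (\ref{dd}) formed from $4R(s/2)$, and it tends to $-2R'(X)$. All coefficients of these relations have finite limits as $\varepsilon\to0$, and $c\to-6r_3\ne0$.

In any disc where $\mathcal X'\ne0$ we have $H_\varepsilon\to\partial_x^2+R(\mathcal X)/\mathcal X'^2$. So the limit pair satisfies (\ref{qrel}) with $q=1$, and $L_4^\varepsilon\to\mathcal L_4$. By Corollary~\ref{c1}, $\mathcal L_4$ commutes with a monic operator $\mathcal M$ of order $4g+2$. Lemma~\ref{l7} gives operators $M_\varepsilon\to\mathcal M$ commuting with $L_4^\varepsilon$. The coefficient of $H_\varepsilon^{2g+1}$ in $M_\varepsilon$ tends to $1$, so (\ref{quad}) holds for small $\varepsilon$, as in Section 3.2. The operators $\mathcal L_4^i$, $\mathcal L_4^i\mathcal M$ have distinct orders. Hence $G_\varepsilon$ and $E_\varepsilon$ converge, and with them the operators $M_\varepsilon-\frac12G_\varepsilon(L_4^\varepsilon)$ and the spectral curves. \hfill$\square$

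\medskip
In the first three examples the cubic polynomial $R$ is reparametrized by arbitrary constants $v_i$.

\begin{example}
Let $X_n=n$, and let $U_n$ be any polynomial of degree at most two. For $v_3\neq0$ Theorem~\ref{t3} applies to
$$
L_4=\Bigl(T+U_n+\bigl(v_3n^3+v_2n^2+v_1n+v_0+\tfrac14U_nU_{n-1}\bigr)T^{-1}\Bigr)^2+g(g+1)v_3n .
$$
The case $U_n=0$ is \cite[Theorem 2]{MM1}.
\end{example}

\begin{example}
Let $X_n=q^n$, $U_n=u_0+u_1q^{-n}+u_2q^{-2n}$ and
$$
V_n=v_1q^n+v_0+v_{-1}q^{-n}+v_{-2}q^{-2n}+\frac{q\,U_nU_{n-1}}{(1+q)^2},\qquad v_1\ne0 .
$$
Then $L_4=(T+U_n+V_nT^{-1})^2+v_1(q^g-1)(q^{g+1}-1)q^{n-g}$. The case $U_n=0$, $v_{-1}=v_{-2}=0$ is \cite[Theorem 3]{MM1}.
\end{example}

\begin{example}
Let $X_n=\cos(n+\frac12)$, $P=0$ and
$$
V_n=v_1\cos n+v_0+\frac{v_2}{\cos n-\cos\frac12}+\frac{v_3}{\cos n+\cos\frac12},\qquad v_1\ne0 .
$$
Up to an additive constant,
$$
L_4=\bigl(T+\tfrac\lambda2+V_nT^{-1}\bigr)^2-4v_1\sin\tfrac g2\,\sin\tfrac{g+1}2\,\cos\bigl(n+\tfrac12\bigr).
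$$
The case $\lambda=v_2=v_3=0$ is \cite[Theorem 4]{MM1}.
\end{example}

\begin{example}
For $\mathcal X=x$, Theorem~\ref{t4} discretizes the first operator in (\ref{smooth}) as
$$
L_4^\varepsilon=\Bigl(\frac{T_\varepsilon-2+T_\varepsilon^{-1}}{\varepsilon^2}+R\bigl(x-\tfrac\varepsilon2\bigr)T_\varepsilon^{-1}\Bigr)^2+g(g+1)r_3x .
$$
Here every $\varepsilon\ne0$ is allowed.
\end{example}

\begin{example}
Let $g=1$ in Theorem~\ref{t1}. In terms of $L$, relation (\ref{r4}) reads
$$
L^2=(\xi_2-\xi_1)(H^2L+HLH+LH^2)+\alpha(HL+LH)+\alpha'L+Q(H)
$$
for some constants $\alpha,\alpha'$ and a polynomial $Q$. Taking the commutator with $H$, we see that $L$ commutes with $(\xi_2-\xi_1)H^3+\alpha H^2+\alpha'H-HL-LH$.
\end{example}

\begin{remark}
Theorem~\ref{t4} concerns the operators $\mathcal L_4$ defined before it, which include all three differential series compared in \cite{MM1}. It makes no claim about general self-adjoint operators of rank two, and the spectral curve in it may depend on $\varepsilon$.
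\end{remark}

\section*{Appendix}

\begin{theorem}\label{t5}
Fix $g\ge1$. In Theorems \ref{t2} and \ref{t3} the polynomial $F$ has $2g+1$ distinct roots for all admissible values of the parameters outside a proper analytic subset.
\end{theorem}

\begin{proof}
The polynomials $S_3,S_4,M,G,E$ are obtained from the parameters by explicit formulas or by solving linear systems of constant rank. By Cramer's rule, the discriminant of $F$ is then given by a meromorphic function of the parameters which is holomorphic near any chosen admissible point. So in each theorem it suffices to find one admissible point where the roots are distinct.

We use a classical fact (see \cite{I,DMN}). For a rectangular lattice, the differential operators commuting with $\mathcal L=\partial_t^2-g(g+1)\wp(t)$ are generated by $\mathcal L$ and an operator of order $2g+1$, whose square is a polynomial in $\mathcal L$ with $2g+1$ distinct roots. Fix such a lattice.

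The pair $\partial_t,\wp$ satisfies (\ref{qrel}) with $q=1$, $c=6$. Hence it satisfies (\ref{r4}), (\ref{r5}) with $\xi_k=1/(k(k+1))$. The short words in $\partial_t,\wp$ are linearly independent, since $1,\wp,\wp',\wp'',\dots$ are.

We may multiply $H$ and $X$ by nonzero constants, which changes only $C$ and the $S_k$. We may also substitute $\chi T$ for $T$, where $\chi$ is a nonvanishing function, which preserves all relations. Suppose that after such changes a sequence of our pairs $H,X$ converges to $\partial_t,\wp$, and that $\xi_k\to1/(k(k+1))$. By (\ref{r4}) we may write $S_3,S_4$ in short words. Their coefficients then converge, by the independence just noted. So Lemma~\ref{l7} applies, with $\lambda=0$.

The operators $M_\varepsilon$ of that lemma satisfy a quadratic relation with $\deg G_\varepsilon\le g$ and $\deg E_\varepsilon\le2g+1$. In Theorem~\ref{t3} this follows from Lemma~\ref{l4}, since the coefficient of $H^{2g+1}$ tends to $1$. In Theorem~\ref{t2}, Lemma~\ref{l1} shows that $M_\varepsilon$ is a multiple of $L_{4g+2}$ plus a polynomial of degree at most $g$ in $L_4$. Thus, suitably normalized, $F$ tends to the Lam\'e polynomial and eventually has distinct roots. It remains to construct the two sequences.

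For Theorem~\ref{t3}, write $\wp'^2=p(\wp)$, where $p(x)=4x^3-g_2x-g_3$. Take $X_n=x=\varepsilon n$, $P=0$ and $V_n=-p(x-\varepsilon/2)$. By (\ref{Delta}), the pair $H/(2\varepsilon),X$ satisfies (\ref{qrel}) with $q=1$, $c=6$. In a disc where $p\neq0$ we substitute $\sqrt{p(x)}\,T$ for $T$ and obtain
$$
\frac{H}{2\varepsilon}=\frac1{2\varepsilon}\Bigl(\sqrt{p(x)}\,T_\varepsilon-\frac{p(x-\varepsilon/2)}{\sqrt{p(x-\varepsilon)}}\,T_\varepsilon^{-1}\Bigr)\longrightarrow\sqrt{p(x)}\,\partial_x=\partial_t,\qquad x=\wp(t).
$$

For Theorem~\ref{t2}, fix a closed disc without half-periods and a small $\eta$. First let $a_{j+1}\to\omega_j+\eta/2$ for $j=0,\dots,3$. Then all $b_j$ tend to zero, and so do $b$ and $y_1$. Next let $(a_5,a_6,a_7,a_8)\to(\omega_1,\omega_2,\omega_3,0)$. Then $\nu\to1$, and $a(u)$ tends to an elliptic function without zeros or poles, that is, to a constant $a_*\ne0$. Hence $y_2\to a_*^2\xi(u)$. The poles of $y_2$ do not move, so its residues converge: $b_0'\to-a_*^2$ and $b_j'\to0$ for $j\ne0$. The iterated limits of $H/a_*$ and $X/a_*^2$ are therefore
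$$
H_*=T+T^{-1},\qquad X_*=\xi(u)(T^2-1)+\xi(-u)(T^{-2}-1).
$$
Now substitute $iT$ for $T$ and let $\eta\to0$. Since $\xi(u)/\eta\to\wp(u)$, we have
$$
\frac{H_*}{2i\eta}=\frac{T-T^{-1}}{2\eta}\to\partial_u,\qquad
-\frac{X_*}{4\eta}=\frac{\xi(u)(T^2+1)+\xi(-u)(T^{-2}+1)}{4\eta}\to\wp(u).
$$
For each $\eta$ in an admissible sequence tending to zero, choose admissible $a_1,\dots,a_8$ for which the coefficients of $H/a_*-H_*$ and $X/a_*^2-X_*$ are bounded by $|\eta|^2$ on the disc. Then, after the same substitution, the pairs $H/(2i\eta a_*)$, $-X/(4\eta a_*^2)$ converge to $\partial_u,\wp$. They satisfy (\ref{r4}), (\ref{r5}) with $C=\eta$, so $\xi_k\to1/(k(k+1))$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{KN1} I.M.~Krichever, S.P.~Novikov, {\it Holomorphic bundles over algebraic curves and non-linear equations}, Russian Math. Surveys {\bf 35}:6 (1980), 53--79.

\bibitem{KN2} I.M.~Krichever, S.P.~Novikov, {\it Two-dimensionalized Toda lattice, commuting difference operators, and holomorphic bundles}, Russian Math. Surveys {\bf 58}:3 (2003), 473--510.

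\bibitem{D} J.~Dixmier, {\it Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France {\bf 96} (1968), 209--242.

\bibitem{Mir} A.E.~Mironov, {\it Self-adjoint commuting ordinary differential operators}, Invent. Math. {\bf 197} (2014), 417--431.

\bibitem{Mir2} A.E.~Mironov, {\it Periodic and rapid decay rank two self-adjoint commuting differential operators}, arXiv:1302.5735.

\bibitem{Dav} V.N.~Davletshina, {\it Commuting differential operators of rank 2 with trigonometric coefficients}, Siberian Math. J. {\bf 56} (2015), 405--410.

\bibitem{Og} V.S.~Oganesyan, {\it Commuting differential operators of rank 2 with polynomial coefficients}, Funct. Anal. Appl. {\bf 50} (2016), 54--61.

\bibitem{K} I.M.~Krichever, {\it Algebraic curves and non-linear difference equations}, Russian Math. Surveys {\bf 33}:4 (1978).

\bibitem{Mum} D.~Mumford, {\it An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations}, Proc. Internat. Sympos. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, 115--153.

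\bibitem{MM1} G.S.~Mauleshova, A.E.~Mironov, {\it Difference Krichever--Novikov operators}, arXiv:1408.0113. See also Proc. Steklov Inst. Math. {\bf 305} (2019), 195--208.

\bibitem{MM3} G.S.~Mauleshova, A.E.~Mironov, {\it Discretization of commuting ordinary differential operators of rank 2 in the case of elliptic spectral curves}, Proc. Steklov Inst. Math. {\bf 310} (2020), 202--213.

\bibitem{BTVZ} P.~Baseilhac, S.~Tsujimoto, L.~Vinet, A.~Zhedanov, {\it The Heun--Askey--Wilson algebra and the Heun operator of Askey--Wilson type}, arXiv:1811.11407.

\bibitem{St} D.R.~Stephenson, {\it Algebras associated to elliptic curves}, Trans. Amer. Math. Soc. {\bf 349} (1997), 2317--2340.

\bibitem{EG} P.~Etingof, V.~Ginzburg, {\it Noncommutative del Pezzo surfaces and Calabi--Yau algebras}, J. Eur. Math. Soc. {\bf 12} (2010), 1371--1416.

\bibitem{vD} J.F.~van Diejen, {\it Integrability of difference Calogero--Moser systems}, J. Math. Phys. {\bf 35} (1994), 2983--3004.

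\bibitem{RR} E.~Rains, S.~Ruijsenaars, {\it Difference operators of Sklyanin and van Diejen type}, Comm. Math. Phys. {\bf 320} (2013), 851--889.

\bibitem{MM2} G.S.~Mauleshova, A.E.~Mironov, {\it Positive one-point commuting difference operators}, in: Integrable Systems and Algebraic Geometry, vol.~1, Cambridge Univ. Press, 2020, 395--412; arXiv:1810.10717.

\bibitem{R} E.M.~Rains, {\it The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.

\bibitem{I} E.L.~Ince, {\it Further investigations into the periodic Lam\'e functions}, Proc. Roy. Soc. Edinburgh {\bf 60} (1940), 83--99.

\bibitem{DMN} B.A.~Dubrovin, V.B.~Matveev, S.P.~Novikov, {\it Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties}, Russian Math. Surveys {\bf 31}:1 (1976), 59--146.

\end{thebibliography}

\end{document}
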